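\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\up}{\Pi^{\mathrm{def}}}
\newcommand{\ups}{\Pi^{\mathrm{def}}_{\mathrm{s}}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Uu}{\mathbf{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\full}{S^*_{\F}(\Qp)}

\begin{document}
\title{Short proofs for minimal proximal definable flows\\ over the $p$-adics}
\author{Claude}
\date{Autonomous unpublished manuscript}
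\maketitle

\begin{abstract}
Zhang proved that, under NIP, minimal proximal definable flows are strongly proximal. He also identified the universal such flow of a $p$-adic definable group with the space of full-dimensional types on a flag variety.

We give simpler proofs of these results. A direct construction of an independent sequence shows that a net which contracts all points of a minimal definable flow also contracts all measures. It follows at once that minimal proximal definable flows are factors of a minimal flow of types on $G/H$ whenever $H$ is definably amenable. The $p$-adic computation then needs only classical facts about $\Qp$ and flag varieties.
\end{abstract}

\section{Introduction}

An action of a group on a compact space may contract points without contracting measures. It is \emph{proximal} if any two points can be brought together in the limit, and \emph{strongly proximal} if every probability measure can be pushed to a point mass in the limit. The second property implies the first, and for minimal flows of discrete groups it is strictly stronger; see \cite{Glasner}.

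Now let $G$ be a group definable in a model $M$ of a complete theory $T$, and consider only the definable flows of \cite{GPP}. Write $\up(G)$ for the universal flow among the minimal proximal ones, and $\ups(G)$ for its strongly proximal counterpart. This note reproves the three main theorems of Zhang \cite{Zhang} about these flows. The first is the following.

\begin{theorem}\label{thm-strong}
If $T$ is NIP, then all minimal proximal definable $G$-flows are strongly proximal, and so $\up(G)=\ups(G)$.
\end{theorem}

The second removes a definably amenable normal subgroup. Given a homomorphism $\pi:G\to S$ and an $S$-flow $Y$, let $Y|_\pi$ be $Y$ with $G$ acting through $\pi$.

\begin{theorem}\label{thm-reduce}
If $T$ is NIP and $1\to D\to G\stackrel{\pi}{\to}S\to 1$ is a definable exact sequence with $D$ definably amenable, then $\up(G)\cong\up(S)|_\pi$.
\end{theorem}

By \cite{PYZ,YZ}, every group $G$ definable in the field $\Qp$ sits in such a sequence with $S$ of finite index in $\Ss(\Qp)$, for some connected semisimple (possibly trivial) $\Qp$-group $\Ss$. This is its \emph{definably amenable-semisimple decomposition}. The third theorem therefore determines $\up(G)$ for all these groups.

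\begin{theorem}\label{thm-S}
Let $\Ss$ be a connected semisimple $\Qp$-group, $\Pp$ a minimal $\Qp$-parabolic subgroup, and $\F=(\Ss/\Pp)(\Qp)$. Let $\full$ be the space of types of full dimension on $\F$. For every definable subgroup $S$ of finite index in $\Ss(\Qp)$,
$$\up(S)\cong\full.$$
Hence $\up(G)=\ups(G)\cong\full|_\pi$ whenever $\pi:G\to S$ is a definable surjective homomorphism with definably amenable kernel.
\end{theorem}

For $\SL_2(\Qp)$, minimality and proximality of $\full$ are due to Penazzi, Pillay and Yao. Its universality and strong proximality were their Question 4.9 in \cite{PPY}, which Zhang's theorems answered.

In \cite{Zhang}, Theorem \ref{thm-strong} is obtained by lifting a measure to a type space and approximating it by averages of types, which rests on the Vapnik--Chervonenkis theorem. The proof of Theorem \ref{thm-S} there needs considerably more. It uses definability of the flow of measures, the semigroup of types, definable Skolem functions, and generic types of the compact factor in an Iwasawa decomposition. It also uses results of \cite{YZ} on infinitesimal and $P^{00}$-invariant types to construct an element of the semigroup which collapses all types on $\F$.

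None of these tools is used here. We prove that \emph{every} net which contracts the points contracts the measures (Lemma \ref{lem-key}), working straight from the definition of NIP. Because the net is arbitrary, we can compare two nets that run through the same cosets of a definably amenable subgroup. This gives a factor map (Proposition \ref{prop-factor}), and Theorems \ref{thm-reduce} and \ref{thm-S} are two applications of it.

Several of the ideas have earlier sources. Lemma \ref{lem-key} can also be deduced from the injectivity of tame flows, due to K\"ohler, Glasner and Megrelishvili \cite{Kohler,Glasner-tame,GM}, through the connection between NIP and tameness (see \cite{CS}). We prove the case we need instead of quoting that theory. Building an independent sequence by splitting open sets on the support of a measure is a device from the work of Rosenthal, Bourgain, Fremlin and Talagrand \cite{Rosenthal,BFT,Talagrand}. The use of a measure fixed by a parabolic subgroup goes back to Furstenberg \cite{Furstenberg}. It also underlies \cite[Proposition 19]{Zhang}, the closest predecessor of Proposition \ref{prop-factor}.

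Section \ref{sec-prelim} fixes the dynamical background. Sections \ref{sec-NIP}, \ref{sec-quot} and \ref{sec-padic} contain the proofs of Theorems \ref{thm-strong}, \ref{thm-reduce} and \ref{thm-S}, in that order.

Throughout, ``definable'' allows parameters from $M$, and definable sets are identified with their $M$-points. The type space $S_Z(M)$ of a definable set $Z$ is the compact space of ultrafilters of definable subsets of $Z$; it contains $Z$ as a dense subset. A definable map $\pi$ extends continuously to types. The extension is again written $\pi$, and $E\in q$ implies $\pi(E)\in\pi(q)$.

\section{Background on definable proximal flows}\label{sec-prelim}

A \emph{$G$-flow} is a nonempty compact Hausdorff space $X$ on which $G$ acts by homeomorphisms. A \emph{subflow} is a nonempty closed invariant subset, and $X$ is \emph{minimal} if it has no proper subflow. A \emph{$G$-map} is a continuous equivariant map, and the target of a surjective $G$-map is a \emph{factor} of its domain. We write $\Prob(X)$ for the space of regular Borel probability measures on $X$, with the weak-$*$ topology.

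\begin{definition}
A $G$-flow $X$ is
\begin{enumerate}[(i)]
\item \emph{definable} if, for all $x\in X$ and all disjoint closed $C_1,C_2\subseteq X$, some definable subset of $G$ contains $\{g:gx\in C_1\}$ and misses $\{g:gx\in C_2\}$;
\item \emph{proximal} if for all $x,y\in X$ there is a net $(g_i)$ in $G$ with $\lim g_ix=\lim g_iy$;
\item \emph{strongly proximal} if the closure of $G\mu$ contains a Dirac measure for every $\mu\in\Prob(X)$.
\end{enumerate}
\end{definition}

Taking $\mu=(\delta_x+\delta_y)/2$ shows that (iii) implies (ii). The flow $\up(G)$ is a minimal proximal definable flow which has all the others as factors; it exists by \cite[Corollary 1.14]{KP}. The flow $\ups(G)$ is defined in the same way from (iii).

If $X$ is definable, each orbit map $g\mapsto gx$ extends to a $G$-map $S_G(M)\to X$, written $q\mapsto qx$ \cite[Lemma 3.2]{GPP}. Thus $g_i\to q$ implies $g_ix\to qx$ for every $x\in X$. The next lemma is classical (compare \cite[Chapter II]{Glasner}).

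\begin{lemma}\label{lem-unique}
There is at most one $G$-map from a minimal flow $Y$ to a proximal flow $X$.
\end{lemma}
\begin{proof}
Let $\alpha,\beta$ be two such maps. Take $y\in Y$ and a net with $\lim g_i\alpha(y)=\lim g_i\beta(y)$. Then $\alpha$ and $\beta$ agree at a cluster point of $(g_iy)$, hence on its orbit closure, which is $Y$.
\end{proof}

In particular, the universal property determines $\up(G)$ up to isomorphism.

Fix a minimal subflow $J$ of $S_G(M)$, and let $X$ be a minimal proximal definable flow. By Lemma \ref{lem-unique}, the maps $J\to X$, $q\mapsto qx$, are the same for all $x\in X$. So there is a $G$-map $c:J\to X$, surjective by minimality, such that
\begin{equation}\label{eq-c}
qx=c(q)\qquad\text{for all }q\in J,\ x\in X.
\end{equation}

\section{Contraction of measures in NIP theories}\label{sec-NIP}

The following lemma is the only place where NIP enters.

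\begin{lemma}\label{lem-key}
Let $T$ be NIP, $X$ a minimal definable $G$-flow, and $z\in X$. If $(g_i)$ is a net in $G$ with $g_ix\to z$ for every $x\in X$, then $g_i\mu\to\delta_z$ for every $\mu\in\Prob(X)$.
\end{lemma}
\begin{proof}
Given an open $U\ni z$, choose open sets $A\ni z$ and $B\supseteq X\setminus U$ with disjoint closures. It is enough to show that $\mu(g_i^{-1}B)\to0$. Suppose this fails. By Tychonoff's theorem we may pass to a subnet along which
$$\lambda(C)=\lim_i\mu(C\cap g_i^{-1}B)$$
exists for every Borel set $C$, and $\lambda(X)>0$. The function $\lambda$ is finitely additive and bounded above by $\mu$, so it is a regular Borel measure. Let $K\neq\emptyset$ be its support.

If an open set $W$ meets $K$, then for all large $i$
$$W\cap g_i^{-1}A\quad\text{and}\quad W\cap g_i^{-1}B\quad\text{both meet }K.$$
For the first set, take any $x\in W\cap K$ and use $g_ix\to z$. For the second, use $\mu(W\cap K\cap g_i^{-1}B)\to\lambda(W\cap K)=\lambda(W)>0$.

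One index $i$ serves finitely many sets $W$ at once. Starting from $W=X$ and splitting repeatedly, we obtain $a_1,a_2,\ldots\in G$ such that, for every $n$ and every $I\subseteq\{1,\dots,n\}$, the open set
$$W_{n,I}=\bigcap_{k\in I}a_k^{-1}A\ \cap\bigcap_{k\le n,\ k\notin I}a_k^{-1}B$$
meets $K$.

Fix $x_0\in X$ and a definable $E\subseteq G$ which contains $\{g:gx_0\in\overline A\}$ and misses $\{g:gx_0\in\overline B\}$. The orbit of $x_0$ is dense, so there are $b_{n,I}\in G$ with $b_{n,I}x_0\in W_{n,I}$. For $k\le n$ we then have
$$a_kb_{n,I}\in E\iff k\in I.$$
Thus the formula ``$u\cdot v\in E$'' has the independence property, a contradiction.
\end{proof}

Together with (\ref{eq-c}), this gives the following.

\begin{coro}\label{cor-key}
Let $T$ be NIP and $X$ a minimal proximal definable $G$-flow. If a net $(g_i)$ in $G$ converges to $q\in J$, then $g_i\mu\to\delta_{c(q)}$ for every $\mu\in\Prob(X)$.
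\end{coro}

\begin{proof}[Proof of Theorem \ref{thm-strong}]
Every $q\in J$ is the limit of a net in $G$, and $c$ is onto. By Corollary \ref{cor-key}, the closure of $G\mu$ contains $\delta_z$ for every $\mu\in\Prob(X)$ and $z\in X$. So the two classes of minimal definable flows are equal, and have the same universal object.
\end{proof}

\section{Quotients by definably amenable subgroups}\label{sec-quot}

A definable group $H$ is \emph{definably amenable} if its definable subsets carry a left-invariant finitely additive probability measure. Such a measure extends uniquely to a regular Borel measure on $S_H(M)$ \cite[Section 7.1]{Simon}, and the extension is $H$-invariant by uniqueness.

\begin{prop}\label{prop-factor}
Let $T$ be NIP. Suppose that $G$ acts definably on a definable set $Z$, and that some $o\in Z$ has a definably amenable stabilizer $H$. Then $S_Z(M)$ has a minimal subflow of which every minimal proximal definable $G$-flow is a factor.
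\end{prop}
\begin{proof}
Put $\pi(g)=go$. The extension $\pi:S_G(M)\to S_Z(M)$ is a $G$-map, so $\pi(J)$ is a minimal subflow. Let $X$ be a minimal proximal definable flow. We show that $c:J\to X$ factors through $\pi(J)$.

Push an invariant measure on $S_H(M)\subseteq S_G(M)$ forward along $q\mapsto qx_0$, for some $x_0\in X$. This gives an $H$-invariant $\mu\in\Prob(X)$, and so $g\mu$ depends only on $\pi(g)$.

Let $q,r\in J$ with $\pi(q)=\pi(r)$. For $E\in q$ and $E'\in r$, the sets $\pi(E)$ and $\pi(E')$ belong to the same type, so they intersect. Choose $g_{E,E'}\in E$ and $h_{E,E'}\in E'$ with the same image under $\pi$. Directing the pairs $(E,E')$ by reverse inclusion, we get nets $g_i\to q$ and $h_i\to r$ with $g_i\mu=h_i\mu$. By Corollary \ref{cor-key},
$$\delta_{c(q)}=\lim g_i\mu=\lim h_i\mu=\delta_{c(r)}.$$
Hence $c$ induces an equivariant surjection $\pi(J)\to X$. It is continuous because $J\to\pi(J)$, a continuous surjection of compact Hausdorff spaces, is a quotient map.
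\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-reduce}]
Let $G$ act on $Z=S$ by left translation through $\pi$. The identity has stabilizer $D$, and $D$ acts trivially on $S_Z(M)$. By Proposition \ref{prop-factor}, $D$ acts trivially on every minimal proximal definable $G$-flow. So each of these flows has the form $Y|_\pi$ for an $S$-flow $Y$.

Passing between $Y$ and $Y|_\pi$ does not affect minimality, proximality or factor maps. It does not affect definability either, since separating sets can be moved between $G$ and $S$ by taking images and preimages under $\pi$. The universal objects therefore correspond.
\end{proof}

\section{The $p$-adic computation}\label{sec-padic}

Let $M=\Qp$ in the language of fields, and let $\Ss,\Pp,S,\F$ be as in Theorem \ref{thm-S}. Put $P=\Pp(\Qp)$, and let $o\in\F$ be the coset $\Pp$. Since $\Ff=\Ss/\Pp$ is a smooth irreducible projective variety, $\F$ is a compact definable manifold with a basis of definable open sets. The group $S$ acts on it definably and by homeomorphisms. We use the following classical facts.

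\begin{fact}\label{fact-Qp}
The theory of $\Qp$ is NIP \cite[Appendix A]{Simon}, every type over $\Qp$ is definable \cite{Delon}, and definable sets are Borel \cite{Macintyre}. A definable subset of $\F$ has full dimension if and only if it has nonempty interior, and the dimension of a finite union is the largest of the dimensions \cite{SvdD}.
\end{fact}

\begin{fact}[{\cite[\S\S14, 18, 20, 21]{Borel}, \cite{Prasad}}]\label{fact-groups}
Let $\Uu^-$ be the unipotent radical of a $\Qp$-parabolic subgroup opposite to $\Pp$, and put $U^-=\Uu^-(\Qp)$.
\begin{enumerate}[(i)]
\item $\Ss(\Qp)$ is Zariski dense in $\Ss$.
\item The map $u\mapsto uo$ is a $\Qp$-isomorphism of $\Uu^-$ onto a Zariski open subset $\Omega$ of $\Ff$.
\item There is $a\in P$ with $a^nua^{-n}\to1$ for every $u\in U^-$.
\item $P$ has a closed solvable normal subgroup with compact quotient.
\end{enumerate}
\end{fact}

In (iii), $a$ is the value at $p$ of a cocharacter of a maximal split torus which is positive on the roots of $\Uu^-$. In (iv), the subgroup is the product of the $\Qp$-points of that torus and of the unipotent radical of $\Pp$.

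\begin{lemma}\label{lem-amenable}
The stabilizer $H=S\cap P$ of $o$ is definably amenable.
\end{lemma}
\begin{proof}
By Fact \ref{fact-groups}(iv), $P$ is an amenable locally compact group. This means that $L^\infty(P)$ has a left-invariant mean $m$ \cite{Greenleaf}. Definable sets are Borel, so $m$ measures them, and $m(H)=1/[P:H]>0$. Then $E\mapsto m(E)/m(H)$ is the required measure on the definable subsets of $H$.
\end{proof}

\begin{lemma}\label{lem-flag}
For all $x,y\in\F$ and every nonempty open $V\subseteq\F$, there is $g\in S$ with $gx,gy\in V$.
\end{lemma}
\begin{proof}
We use three consequences of $S$ having finite index. It contains $U^-$, because a unipotent group in characteristic zero is divisible. It contains a positive power of $a$, so we may assume $a\in S$. It is Zariski dense, by Fact \ref{fact-groups}(i) and the irreducibility of $\Ss$.

The conditions $sx\in\Omega$ and $sy\in\Omega$ define nonempty Zariski open subsets of $\Ss$, so some $s\in S$ satisfies both. Write $sx=uo$ and $sy=vo$ with $u,v\in U^-$. As $x$ was arbitrary, the first equation shows that $S$ is transitive on $\F$. Choose $t\in S$ with $to\in V$. Now $a^nsx=(a^nua^{-n})o\to o$, and likewise $a^nsy\to o$. So $g=ta^ns$ works for large $n$.
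\end{proof}

By definition, $\full$ consists of the types which contain no set of dimension less than $\dim\F$. These sets form a proper $S$-invariant ideal, so $\full$ is a subflow of $S_\F(\Qp)$.

\begin{lemma}\label{lem-types}
The flow $\full$ is proximal and definable, and it is the only minimal subflow of $S_\F(\Qp)$.
\end{lemma}
\begin{proof}
Let $q,r\in S_\F(\Qp)$ and $\xi\in\full$. Some $x\in\F$ has all its definable open neighborhoods in $q$; otherwise, by compactness, finitely many sets outside $q$ would cover $\F$. Let $y$ be such a point for $r$.

Any $E\in\xi$ contains a nonempty definable open set $V$. Lemma \ref{lem-flag} gives $g_E\in S$ with $x,y\in g_E^{-1}V$, so $E$ belongs to both $g_Eq$ and $g_Er$. As $E$ shrinks in $\xi$,
$$g_Eq\to\xi\qquad\text{and}\qquad g_Er\to\xi.$$
This proves proximality. It also shows that every subflow of $S_\F(\Qp)$ contains $\full$, which is therefore the only minimal one.

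Finally, disjoint closed sets of types are separated by a clopen set $\{q:E\in q\}$. The set $\{g\in S:E\in g\xi\}$ is definable because the type $\xi$ is definable. So the flow is definable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-S}]
By Lemma \ref{lem-amenable}, Proposition \ref{prop-factor} applies to the action of $S$ on $\F$. By Lemma \ref{lem-types}, the minimal subflow it provides is $\full$, and this flow is itself proximal and definable. Hence $\up(S)\cong\full$. The assertion about $G$ follows from Theorems \ref{thm-strong} and \ref{thm-reduce}.
\end{proof}

\begin{example}
For $S=\SL_2(\Qp)$, the manifold $\F$ is the projective line, and the types of full dimension are the non-algebraic ones. They form a strongly proximal flow, universal among minimal proximal definable flows. This recovers Zhang's positive answer to both parts of \cite[Question 4.9]{PPY}.
\end{example}

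\section*{Declaration of AI use}

This note was written by an AI system (Claude, Anthropic).

\end{document}
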